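# The average degree forcing an unbalanced complete bipartite minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(s,t)$ be the supremum of the average degrees of graphs with no $K_{s,t}$ minor. It is known that $D(s,t)=(1+o(1))t$ when $s=o(t/\log t)$. We determine the next term. If $\log t\ll s\ll t/\log t$, then $D(s,t)=t+(\kappa+o(1))\,s\log(s/\log t)$ for an explicit constant $\kappa=0.7573\ldots$. If $t\ge C^s$, then $D(s,t)=t+3s-O(1)$, and an exponential lower bound on $t$ is necessary for this. Finally, for each fixed $s\ge100$ we show that $D(s,t)=t+3s-9+o(1)$.

## 1. Introduction

Graphs are finite and have no loops or parallel edges, and logarithms are natural. A *minor* of a graph is any graph that arises from it by deleting vertices and edges and contracting edges. Mader [8] proved that large average degree forces any given minor, and Thomason [11] found the asymptotic threshold for complete minors. We study the threshold for complete bipartite minors.

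Let $K^*_{s,t}$ be obtained from $K_{s,t}$ by making the side of size $s$ a clique. Let $D(s,t)$ and $D^*(s,t)$ be the suprema of the average degrees of graphs with no $K_{s,t}$ minor and no $K^*_{s,t}$ minor, respectively. Thus $D(s,t)\le D^*(s,t)$.

When $s$ is proportional to $t$, Myers and Thomason [10] determined $D(s,t)$ asymptotically, and random graphs are extremal. Wales [12] extended this to $s\gg t/\log t$.

The unbalanced case was raised by Myers [9] and behaves differently. Chudnovsky, Reed and Seymour [2] proved that $D(2,t)=t+1$, and Kostochka and Prince [5] proved that $D(3,t)=t+3$ for large $t$. Kühn and Osthus [7] showed that $D(s,t)\le(1+\varepsilon)t$ if $t$ is large and $s\le\varepsilon^{O(1)}t/\log t$. The sharpest general estimate we know of is due to Kostochka and Prince [4]:
$$t+3s-5\sqrt s\le D(s,t)\le D^*(s,t)\le t+3s\qquad\text{if } t>(180s\log_2s)^{1+6s\log_2s}.\tag{1}$$

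These results leave open the size of $D(s,t)-t$ for $t$ between $s\log s$ and $\exp(s\log^2s)$. In particular, they leave open whether (1) needs such a large $t$. They also leave a gap of order $\sqrt s$ in (1). We resolve these questions.

Our main result identifies the second-order term. Let
$$\kappa=2\int_0^{1/2}\frac{dq}{\log(1/q)}=0.7573\ldots.$$

**Theorem 1.1.** *For every $\varepsilon>0$ there is $C$ such that, if $s,t\ge2$ are integers with $C\log t\le s\le t/(C\log t)$, then*
$$t+(\kappa-\varepsilon)\,s\log\frac{s}{\log t}\le D(s,t)\le D^*(s,t)\le t+(\kappa+\varepsilon)\,s\log\frac{s}{\log t}.$$

The upper bound is proved in Section 2 and the lower bound in Section 3. In Section 4 we turn to smaller $s$. There we extend the range of (1) and narrow its gap to a constant.

**Theorem 1.2.** *There is $C$ such that, if $s\ge 1$ and $t\ge C^s$, then*
$$t+3s-12\le D(s,t)\le D^*(s,t)\le t+3s.$$

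Let $t_0(s)$ be the least integer such that $D(s,t)\le t+3s$ for all $t\ge t_0(s)$. Theorem 1.2 bounds $t_0(s)$ from above. Theorem 1.1, applied with $t=\lfloor e^{s/C}\rfloor$ and $C$ large, bounds it from below. Together they give $t_0(s)=2^{\Theta(s)}$.

For large fixed $s$ we also find the additive constant.

**Theorem 1.3.** *For each fixed $s\ge100$, we have $D(s,t)=t+3s-9+o(1)$ as $t\to\infty$.*

The upper bounds use the method by which Hendrey, Norin, Steiner and Turcotte [3] find dense $t$-vertex minors. They pass to a minor-minimal graph, in which a lemma of Mader makes every closed neighbourhood dense. They then take unions of neighbourhoods to reach a chosen size, and sample vertices at random. We use such unions to reduce the problem to nearly complete graphs, and sampling to solve it there.

Reductions to dense graphs and small connected dominating sets also appear in [4, 7], and our reduction is in the same spirit. The new ingredients are a weighted pigeonhole argument that makes many sampled sets miss the same vertices, and lower-bound constructions consisting of a clique and a small independent set.

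### 1.1. Notation

We write $\mathsf v(G)$, $\mathsf e(G)$, $\delta(G)$ and $\overline{\mathsf d}(G)$ for the order, size, minimum degree and average degree of $G$. The closed neighbourhood of a vertex $u$ is $N[u]$. For a vertex set $X$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$. A vertex set is *connected* if it induces a connected graph.

A $K_{s,t}$ minor corresponds to $s+t$ disjoint non-empty connected sets, $s$ *hubs* and $t$ *leaves*, with an edge between each hub and each leaf. It is a $K^*_{s,t}$ minor if the hubs are also pairwise adjacent.

## 2. Upper bound

Throughout this section, $C_0$ is a sufficiently large absolute constant, and $s,t$ are positive integers with $t\ge C_0$ and $s\log t\le t/C_0$. Put
$$\sigma=\log\frac{t}{50s\log t}\ge1,\qquad \lambda=\max\{1,\log(s/\sigma)\}.$$

Fix a real number $d$ with $t+2s\le d\le 3t/2$. Call a graph $G$ *heavy* if $\mathsf v(G)\ge d/2$ and $\mathsf e(G)>\frac d2(\mathsf v(G)-s+1)$. Call it *critical* if it is heavy and no proper minor of it is heavy. Every graph of average degree greater than $d$ is heavy, and so has a critical minor.

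Our first lemma collects standard facts. Parts (a) and (c) correspond to Lemmas 2.1 and 2.2 of [3], and (a) is due to Mader [8]. Shifting the edge count to gain connectivity is a known device; see [4, 11].

**Lemma 2.1.** *Let $G$ be critical.*

*(a) $\delta(G[N[u]])>d/2$ for every vertex $u$.*

*(b) If $|X|\ge d/2$, then $\mathsf e(G[X])\le d|X|/2+1$.*

*(c) If $X\ne\emptyset$ and $\mathsf v(G)-|X|\ge d/2$, then more than $d|X|/2$ edges have an end in $X$.*

*(d) $G$ is $s$-connected.*

*(e) $\overline{\mathsf d}(G)>d-(s-1)d/\mathsf v(G)>d-2s$.*

*Proof.* A graph on $n=\lceil d/2\rceil$ vertices has at most $nd/4\le\frac d2(n-s+1)$ edges, so it is not heavy. Hence $\mathsf v(G)-1\ge d/2$, and deleting a vertex or contracting an edge of $G$ must destroy more than $d/2$ edges. Contracting $uw$ destroys exactly as many edges as $w$ has neighbours in $N[u]$. This proves (a).

Part (b) holds because $G[X]$ is not heavy if $X\neq V(G)$, and $G$ minus an edge is not heavy. Part (c) holds because $G-X$ is not heavy.

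Suppose that $(A,B)$ is a separation of order at most $s-1$ with $A\setminus B$ and $B\setminus A$ non-empty. By (a) we have $|A|,|B|>d/2$. As neither $G[A]$ nor $G[B]$ is heavy,
$$\mathsf e(G)\le\tfrac d2(|A|+|B|-2s+2)\le\tfrac d2(\mathsf v(G)-s+1),$$
a contradiction. This proves (d). Part (e) follows from the definition of heavy. ∎

We next turn unions of neighbourhoods into highly connected pieces. Let $\gamma=10^{-4}$. A non-empty vertex set $Q$ is *robust* if $|Q|\le6t$, $\delta(G[Q])\ge0.49t$, and $G[Q]$ stays connected after deleting any set of fewer than $\gamma t$ vertices.

**Lemma 2.2.** *Let $G$ be critical, and let $X$ be a non-empty vertex set with $|N(X)|\le4s$. Then $X$ contains one or more disjoint robust sets whose union has at least $\min\{|X|,2t\}-0.002t$ vertices.*

*Proof.* For $u\in X$, let $X_u=N[u]\cap X=N[u]\setminus N(X)$. By Lemma 2.1(a), any union of sets $X_u$ induces a graph of minimum degree at least $d/2-4s\ge0.495t$.

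We first find such a union $U$ with $\min\{|X|,2t\}\le|U|\le6t$. If $|X|\le6t$, take $U=X$. Otherwise, by Lemma 2.1(b), at least half of the vertices $u\in X$ satisfy $|X_u|\le3t+3$. The corresponding sets $X_u$ cover at least $3t$ vertices. Add them one at a time until their union first has at least $2t$ vertices. It then has at most $5t+3$ vertices.

Starting from $G[U]$, repeatedly delete a vertex cut of size less than $\gamma t$ from some component. During the first 12 steps the minimum degree stays above $0.49t$, so there are never more than 12 components. Each step increases the number of components, so the process stops within 11 steps. The remaining components are the required robust sets. ∎

A robust set contains many small connected dominating sets.

**Lemma 2.3.** *Let $Q$ be robust, and let $F\subseteq Q$ with $|F|<\gamma t$. Then $Q\setminus F$ contains a connected set of at most $1000\log t$ vertices that includes a neighbour of every vertex of $Q$.*

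*Proof.* Every vertex of $Q$ has at least $0.48t\ge 0.08|Q|$ neighbours in $Q\setminus F$. So for each $R\subseteq Q$, some vertex of $Q\setminus F$ is adjacent to at least $0.08|R|$ vertices of $R$. Choosing greedily, we find at most $20\log t$ vertices of $Q\setminus F$ that include a neighbour of every vertex of $Q$.

The graph $G[Q\setminus F]$ is connected. Taking every third vertex of a shortest path in it gives vertices with disjoint neighbourhoods, and there is room for at most 12 of these. Thus every shortest path has at most 36 vertices. Join the chosen vertices to one of them by shortest paths. ∎

The next lemma deals with all critical graphs that have noticeably more than $t$ vertices. We find up to three robust sets covering more than $t$ vertices, and extend each hub through all of them. Some care is needed because $G$ may be only $s$-connected.

**Lemma 2.4.** *Every critical graph $G$ with $\mathsf v(G)\ge1.01t$ has a $K^*_{s,t}$ minor.*

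*Proof.* Let $X$ be an inclusion-minimal non-empty set with $|N(X)|\le4s$. We claim that there are disjoint robust sets $Q_1,\dots,Q_r$, with $r\le3$, whose union $Q$ has at least $1.005t$ vertices, and such that $Q_1,Q_2\subseteq X$ if $r=3$.

Apply Lemma 2.2 to $X$. If the resulting sets cover at least $1.005t$ vertices, then at most three of them already do so.

Otherwise there are at most two of these sets, and $|X|<1.007t$. Then $X'=V(G)\setminus(X\cup N(X))$ is non-empty. The closed neighbourhood of a vertex of $X'$ avoids $X$, so Lemma 2.1(c) applies to $X$ and gives $|X|(|X|/2+4s)>d|X|/2$. Thus $|X|>d-8s$, and the robust sets in $X$ cover at least $0.98t$ vertices. Since $N(X')\subseteq N(X)$, Lemma 2.2 provides one more robust set inside $X'$. This proves the claim.

Next we find $(r-1)s$ disjoint paths, with $s$ of them joining $Q_1$ to $Q_j$ for each $2\le j\le r$. For $r\le2$ this follows from Lemma 2.1(d) and Menger's theorem. Let $r=3$.

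Suppose that a set $T$ with $|T|<2s$ meets all paths from $Q_1$ to $Q_2$. Partition $V(G)\setminus T$ into sets $A\supseteq Q_1\setminus T$ and $B\supseteq Q_2\setminus T$ with no edges between them. By symmetry, assume $|N(X)\cap A|\le2s$. Then $X\cap A$ is a non-empty proper subset of $X$, and
$$N(X\cap A)\subseteq T\cup(N(X)\cap A).$$
This contradicts the minimality of $X$. So no such $T$ exists.

For $j=2,3$, add a set $S_j$ of $s$ new vertices, each adjacent to all of $Q_j$. Consider a set separating $Q_1$ from $S_2\cup S_3$. If it does not contain $S_2$, it has at least $2s$ vertices by the preceding paragraph. If it contains $S_2$, then it also contains either $S_3$ or a set separating $Q_1$ from $Q_3$ in $G$. So it again has at least $2s$ vertices. Menger's theorem now gives the paths.

To each $i\in\{1,\dots,s\}$ assign one path from $Q_1$ to $Q_j$ for each $2\le j\le r$. Cut these paths at their vertices in $Q$. Among the resulting pieces, keep $r-1$ that join $Q_1,\dots,Q_r$ in the pattern of a tree. In total the kept pieces contain at most $4s$ vertices of $Q$.

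By repeated use of Lemma 2.3, choose disjoint connected sets $D_{i,j}\subseteq Q_j$ that avoid the kept pieces, where $D_{i,j}$ includes a neighbour of every vertex of $Q_j$. This is possible because $4s+1000s\log t<\gamma t$.

Let the $i$th hub consist of $D_{i,1},\dots,D_{i,r}$ and the pieces kept for $i$. The hubs are disjoint, connected and pairwise adjacent. They use fewer than $3\gamma t$ vertices of $Q$, and each other vertex of $Q$ is adjacent to all of them. ∎

It remains to treat nearly complete graphs. For a graph $G$ on $n$ vertices, define
$$q_v=1-\frac{\deg(v)}n,\qquad \Delta=\sum_v q_v=n-\overline{\mathsf d}(G),\qquad b(q)=|\{v:q_v>q\}|.$$

The following lemma is the main step. We discard the vertices with $q_v>q$ and sample hubs of size $j$. A sampled hub may still miss some vertices. We show that many sampled hubs miss exactly the same set, which then has to be discarded only once.

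**Lemma 2.5.** *Let $G$ have $n=t+x$ vertices, where $0<x\le0.01t$, and suppose that $\delta(G)\ge t/2$ and $\overline{\mathsf d}(G)\ge t$. Let $j$ be an integer with $2\le j\le5\log t$, let $0<q\le0.51$, and put $\rho=\Delta q^{j-2}$. If*
$$5j\rho\le\sigma\qquad\text{and}\qquad b(q)+\rho+sj+s\left\lfloor\frac{10j\Delta}{n}\right\rfloor\le x,$$
*then $G$ has a $K^*_{s,t}$ minor.*

*Proof.* The hypotheses give $\Delta\le x\le0.01n$, and $0<q_v\le0.51$ for all $v$. Let $B=\{v:q_v>q\}$, and for $R\subseteq V(G)\setminus B$ put
$$w(R)=\sum_{v\in R}\log(1/q_v^{\,j}).$$

Let $J$ be a uniformly random ordered $j$-tuple of distinct vertices, with first vertex $u$. Let $R(J)$ be the set of vertices outside $B$ with no neighbour in $J$. Let $z(J)$ be the number of vertices of $J$, other than $u$, that are not adjacent to $u$.

A vertex $v\notin B$ lies in $R(J)$ with probability at most $q_v^{\,j}$. Using $q_v\log(1/q_v)\le1/e$, we get
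$$\mathbb E|R(J)|\le\sum_{v\notin B}q_v^{\,j}\le q\rho,\qquad \mathbb E\,w(R(J))\le\frac{j\rho}{e},\qquad \mathbb E\,z(J)\le\frac{j\Delta}{n}.$$

Call $J$ *good* if
$$|R(J)|\le\rho,\qquad w(R(J))\le4j\rho,\qquad z(J)\le\frac{10j\Delta}n,\qquad q_u\le\frac14,\qquad u\notin B.$$
By Markov's inequality and $|B|\le x$, these conditions fail with probabilities at most $0.51$, $0.1$, $0.1$, $0.04$ and $0.01$. So $J$ is good with probability greater than $1/5$. By considering a random family of $\lfloor n/j\rfloor$ disjoint tuples, we find at least $n/(10j)$ disjoint good tuples.

The number of sets $R\subseteq V(G)\setminus B$ with $w(R)\le4j\rho$ is at most
$$e^{4j\rho}\sum_Re^{-w(R)}=e^{4j\rho}\prod_{v\notin B}(1+q_v^{\,j})\le e^{5j\rho}\le e^\sigma\le\frac{n}{10js}.$$
Hence there are disjoint good tuples $J_1,\dots,J_s$ with the same set $R=R(J_i)$.

The first vertex $u_i$ of $J_i$ has at least $(1-0.25-0.51)n>x$ common neighbours with any other vertex. For each vertex of $J_i\setminus\{u_i\}$ not adjacent to $u_i$, add an unused such common neighbour to $J_i$. This produces disjoint connected hubs of total size at most $sj+s\lfloor10j\Delta/n\rfloor$.

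At least $n-x=t$ vertices lie outside $B$, $R$ and the hubs, and each of them is adjacent to every hub. Finally, $z(J_i)\le0.1j<j-1$, so $u_i$ has a neighbour in $J_i$. Thus $u_i\notin B\cup R$, and $u_i$ has a neighbour in every other hub. ∎

A first application shows that a critical graph without the minor has very few surplus vertices.

**Lemma 2.6.** *There is an absolute constant $C_1$ such that every critical graph $G$ with no $K^*_{s,t}$ minor has $t+x$ vertices, where $0<x\le\min\{0.01t,\,C_1s\lambda\}$. Moreover, $\delta(G)\ge t/2$ and $\overline{\mathsf d}(G)\ge t$.*

*Proof.* Everything except the bound $x\le C_1s\lambda$ follows from Lemmas 2.1 and 2.4. We may assume that $x\ge8s$.

Apply Lemma 2.5 with $q=0.51$ and
$$j=\min\{\lfloor x/(2s)\rfloor,\lfloor5\log t\rfloor\}\ge4.$$
We have $b(q)=0$, $\rho\le0.27x$ and $sj+s\lfloor10j\Delta/n\rfloor\le0.55x$. So the second condition of the lemma holds, and therefore $5j\rho>\sigma\ge1$.

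If $j=\lfloor5\log t\rfloor$, then $\rho\le8t^{-2}$ and $5j\rho<1$, which is impossible. Hence $x<2s(j+1)$, and
$$\sigma<10sj(j+1)\,0.51^{j-2}=O(se^{-j/2}).$$
This gives $j=O(\lambda)$, and so $x=O(s\lambda)$. ∎

We now apply Lemma 2.5 for all values of $q$ and integrate.

*Proof of the upper bound in Theorem 1.1.* We may assume that $\varepsilon<1$. Choose $\eta>0$ small in terms of $\varepsilon$, and then $C$ large. Put $\Lambda=\log(s/\log t)\ge\log C$.

We first check that $\Lambda\le\lambda\le(1+\eta)\Lambda$. The lower bound holds as $\sigma\le\log t$. If $s\le t^{1/3}$, then $\sigma\ge\frac12\log t$, so $\lambda\le\Lambda+\log2$. Otherwise $\Lambda\ge\frac14\log t$ and $\lambda\le\log s=\Lambda+\log\log t$.

Let $d=t+(\kappa+\varepsilon)s\Lambda$, and suppose that some critical graph $G$ has no $K^*_{s,t}$ minor. Write $n=\mathsf v(G)=t+x$. By Lemma 2.6, $x\le C_1s\lambda\le C_1t/C$.

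For $0<q\le1/2$, let
$$j=\left\lceil\frac{(1+\eta)\lambda}{\log(1/q)}\right\rceil+2\le2\lambda\le 2\log t.$$
Then $\rho\le xe^{-(1+\eta)\lambda}\le C_1\lambda e^{-\eta\lambda}\sigma$. Since $\lambda$ is large, $5j\rho\le\sigma\le s$. Also $10\Delta/n\le\eta$. The second condition of Lemma 2.5 must fail, so
$$b(q)>x-s-(1+\eta)sj\ge x-5s-\frac{(1+\eta)^2s\lambda}{\log(1/q)}.$$

Let $Y$ consist of $x$ vertices with the largest values of $q_v$. Then
$$2\sum_{v\in Y}q_v=2\int_0^1\min\{x,b(q)\}\,dq\ge x-5s-(1+\eta)^2\kappa s\lambda.$$

There are exactly $n\Delta$ ordered pairs of non-adjacent vertices, where the two vertices may be equal. Counting those with an entry in $Y$ gives $n\Delta\ge2n\sum_{v\in Y}q_v-x^2$. As $x^2/n\le\eta s\lambda$, we obtain
$$\overline{\mathsf d}(G)=t+x-\Delta\le t+(1+\eta)^2\kappa s\lambda+\eta s\lambda+5s.$$
For small $\eta$ and large $C$, the right side is less than $d-2s$. This contradicts Lemma 2.1(e). ∎

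## 3. Lower bound

Both of our constructions consist of a clique $X$ and a small independent set $Y$. Making $Y$ independent costs little average degree, but it restricts how a minor can use $Y$.

**Lemma 3.1.** *Let $V(G)$ be partitioned into a set $X$ and an independent set $Y$. If $G$ has a $K_{s,t}$ minor, then there are disjoint sets $A_1,\dots,A_s\subseteq X$ and a set $Y_1\subseteq Y$ such that every vertex of $Y_1$ has a neighbour in every $A_i$, and*
$$|Y_1|\ge t-|X|+\sum_{i=1}^s|A_i|.$$

*Proof.* Let $A_i$ be the intersection of the $i$th hub with $X$. Let $Y_1$ be the set of vertices of $Y$ that form a leaf on their own. As $Y$ is independent, each vertex of $Y_1$ has a neighbour in every $A_i$, and each of the other $t-|Y_1|$ leaves meets $X$. Hence $|X|\ge t-|Y_1|+\sum_i|A_i|$. ∎

In the first construction, the degrees in $Y$ are chosen to make the bound on $b(q)$ from Section 2 nearly tight for every $q$.

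*Proof of the lower bound in Theorem 1.1.* Let $\eta=\min\{\varepsilon/7,1/10\}$, and take $C$ large. Put
$$\Lambda=\log\frac s{\log t},\qquad L=s\Lambda,\qquad L'=(1-2\eta)L,\qquad y=\left\lfloor\frac{L'}{\log2}\right\rfloor,\qquad k=\lceil\eta L\rceil.$$
Note that $L\le t/C$ and $k<y\le1.45L$.

Let $X$ be a clique on $t-k$ vertices, and let $Y=\{1,\dots,y\}$ be independent. For $v\in Y$, put $p_v=e^{-L'/v}\le1/2$. Join $v$ to each vertex of $X$ with probability $1-p_v$, making all choices independently. Call the resulting graph $G$, and let $n=t-k+y$.

Suppose that $G$ has a $K_{s,t}$ minor. Take $A_1,\dots,A_s$ and $Y_1$ from Lemma 3.1, and let $\alpha=\sum_i|A_i|$. Then $|Y_1|\ge\alpha+k$, so every $A_i$ is non-empty and $1\le\alpha\le y$. Moreover, $Y_1$ contains a set $Y'$ of $k$ vertices, all greater than $\alpha$. By Markov's inequality, at least $r=\lceil\eta s\rceil$ of the sets $A_i$ have size at most
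$$a=\frac{\alpha}{(1-\eta)s}\le2\Lambda.$$

Now fix $\alpha$, such a set $Y'$, and $r$ disjoint subsets of $X$ of size at most $a$. A given vertex of $Y'$ has no neighbour in a given one of these subsets with probability at least
$$e^{-L'a/\alpha}\ge e^{-(1-\eta)\Lambda}=e^{\eta\Lambda}\,\frac{\log t}{s}.$$
These $rk\ge\eta^2sL$ events are independent. So the probability that none occurs is at most $\exp(-\eta^2e^{\eta\Lambda}L\log t)\le t^{-5L}$. The number of choices is at most $y\,2^yt^{2\Lambda r}\le t^{4L}$. Thus $G$ has a $K_{s,t}$ minor with probability at most $t^{-L}<\eta/2$.

With probability at least $\eta/(1+\eta)>\eta/2$, there are at most $(1+\eta)n\sum_vp_v$ non-edges between $X$ and $Y$. Fix an outcome with this property and with no $K_{s,t}$ minor. We have
$$\sum_vp_v\le\frac12+\int_0^{L'/\log2}e^{-L'/u}\,du=\frac12+\int_0^{1/2}\left(\frac{L'}{\log2}-\frac{L'}{\log(1/q)}\right)dq.$$
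Hence $2\sum_vp_v\le y+2-\kappa L'$. Also $2\sum_vp_v\le y$. Therefore
$$\overline{\mathsf d}(G)\ge n-1-2(1+\eta)\sum_vp_v-\frac{y^2}n\ge t+\kappa L'-k-3-\eta y-\frac{y^2}n\ge t+(\kappa-7\eta)L.\qquad∎$$

The second construction is for large $t$. Each vertex of $X$ has only a few non-neighbours, chosen so that small hubs cannot share them. The choice is a random sparse hypergraph of the kind used by Brown, Erdős and Sós [1]. The final gluing step is as in [4].

**Lemma 3.2.** *Let $s,t,r,y$ be positive integers with $\max\{2s,r\}\le y\le t$ and*
$$\sum_{i=1}^s\left(\frac{ts^r}{y^{r-1}}\right)^i<y.$$
*Then $D(s,t)\ge t+3s-3-2r-y^2/t$.*

*Proof.* Let $Y$ be an independent set of size $y$, and let $X$ be a clique of size $t+2s-1-y\le t$. For each $u\in X$, independently choose a uniformly random $r$-set $Y_u\subseteq Y$, and join $u$ to every vertex of $Y\setminus Y_u$.

The probability that, for some $i\le s$, there are $i$ vertices $u$ whose sets $Y_u$ together cover fewer than $i$ vertices is at most
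$$\sum_{i=1}^st^iy^{i-1}(s/y)^{ri}<1.$$
Fix a graph $G$ for which this does not happen.

Suppose that $G$ has a $K_{s,t}$ minor. Lemma 3.1 gives
$$|Y\setminus Y_1|+\sum_j|A_j|\le2s-1.$$
In particular $Y_1\ne\emptyset$, so no $A_j$ is empty. Suppose that exactly $i$ of the sets $A_j$ are singletons. Then $\sum_j|A_j|\ge2s-i$. If $A_j=\{u\}$, then $Y_u\cap Y_1=\emptyset$, and so $|Y\setminus Y_1|\ge i$. These bounds contradict the displayed inequality.

Now glue many copies of $G$ along a fixed set of $s-1$ vertices of $X$. This set is a clique and $K_{s,t}$ is $s$-connected, so the resulting graph has no $K_{s,t}$ minor. The graph $G$ has $t+2s-1$ vertices and at most $rt+y^2/2$ non-edges. As the number of copies grows, the average degree therefore tends to
$$\frac{2\left(\mathsf e(G)-\binom{s-1}2\right)}{t+s}\ge t+3s-3-\frac{2rt+y^2}{t+s}.\qquad∎$$

## 4. Small values of $s$

We first prove Theorem 1.2. Here hubs of size two suffice.

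*Proof of Theorem 1.2.* Take $C$ large. For the lower bound, apply Lemma 3.2 with $r=4$ and $y=\lfloor\sqrt t\rfloor$. Its hypothesis holds because $ts^4/y^3\le1/2$.

For the upper bound, note that the standing assumptions of Section 2 hold. Moreover, $\sigma\ge\frac12\log t\ge\frac12s\log C$, so $\lambda=1$. Let $d=t+3s$, and suppose that a critical graph $G$ on $n=t+x$ vertices has no $K^*_{s,t}$ minor. By Lemma 2.6, $\Delta\le x\le C_1s$.

Apply Lemma 2.5 with $j=2$ and $q=0.51$. Then $b(q)=0$, $\rho=\Delta$, $10\rho\le\sigma$ and $\lfloor20\Delta/n\rfloor=0$. Hence $\Delta+2s>x$, which says that $\overline{\mathsf d}(G)<t+2s$.

On the other hand, $n>d-2s\ge d(1-1/s)$. So Lemma 2.1(e) gives $\overline{\mathsf d}(G)>d-s=t+2s$, a contradiction. ∎

To find the additive constant, we show that if the complement of $G$ is a little sparser than in Lemma 3.2 with $r=3$, then several hubs can be single vertices.

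*Proof of Theorem 1.3.* For the lower bound, apply Lemma 3.2 with $r=3$ and $y=\lceil t^{1/2-1/(5s)}\rceil$. The sum in that lemma is at most $s^{3s+1}t^{2/5}<y$ for large $t$, and $y^2/t\to0$.

Suppose that the upper bound fails. Then for some $\varepsilon\in(0,1)$ and infinitely many $t$, there is a critical graph $G$ for $d=t+3s-9+\varepsilon$ with no $K_{s,t}$ minor. All asymptotic notation below refers to this sequence.

By Lemma 2.6, we may pass to a subsequence on which $n=\mathsf v(G)=t+2s-1+h$ for a fixed integer $h$. Let $H$ be the complement of $G$. Lemma 2.1(e) gives $\overline{\mathsf d}(G)\ge t+2s-8+\varepsilon-o(1)$. So for large $t$,
$$\overline{\mathsf d}(H)\le6+h-\varepsilon/2.$$
In particular $6+h\ge1$, and $\mathsf e(H)=O(n)$.

**Choosing a uniform set of vertices.** Let $M=4(6+h)^2/\varepsilon$ and $Z=\{v:\deg_H(v)>M\}$. Then $|Z|\le\varepsilon n/(4(6+h))$. The sum of $\deg_H(u)+|N_H(u)\cap Z|$ over $u\notin Z$ is at most $2\mathsf e(H)$. Hence the set $U_0$ of vertices $u\notin Z$ satisfying
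$$\deg_H(u)+|N_H(u)\cap Z|\le5+h\tag{2}$$
has at least $\varepsilon n/(4(6+h))$ elements.

Choose $\tau$ maximum such that, along some subsequence, there is a set $T$ of $\tau$ vertices with $\Omega(n)$ common $H$-neighbours in $U_0$. Such a maximum exists, since $\tau=0$ is possible and $\tau\le M$. Pass to this subsequence, and let $U$ be the set of these common $H$-neighbours. Then $T\subseteq Z$ for large $t$. By the maximality of $\tau$,
$$\max_{v\notin T}|N_H(v)\cap U|=o(n).\tag{3}$$

Call $w\in U$ a *partner* of $v\notin T$ if $vw\in E(G)$ and $N_H(v)\cap N_H(w)\subseteq T$. In that case $\{v,w\}$ is connected in $G$ and is adjacent to every other vertex outside $T$. Let $W$ be the set of vertices outside $T$ with fewer than $|U|/10$ partners.

A vertex of $U$ that is not a partner of $v$ either equals $v$, or is an $H$-neighbour of $v$, or shares with $v$ an $H$-neighbour outside $T$. By (3), there are at most $(1+\deg_H(v))\cdot o(n)$ such vertices. So the $H$-degrees of the vertices of $W$ tend to infinity uniformly. Consequently $W\subseteq Z\setminus T$ and $|W|=o(n)$.

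**Building the hubs.** For $I\subseteq U$, let $W(I)$ be the set of vertices of $W$ with an $H$-neighbour in $I$. Let $P(I)$ be the set of vertices outside $T\cup W\cup I$ with an $H$-neighbour in $I$. We claim that
$$|I|+|P(I)|\le s\quad\Longrightarrow\quad|W(I)|\ge|I|+h-|T|.\tag{4}$$

To see this, make each vertex of $I$ a hub, and make each vertex of $P(I)$ a hub together with a partner. Add further hubs, each consisting of a vertex of $U$ and a partner, until there are $s$ hubs. They can be chosen disjoint because $|U|=\Omega(n)$, and they use $2s-|I|$ vertices. Every vertex outside $T$, $W(I)$ and the hubs is adjacent to all hubs. There are at most $t-1$ such vertices, and this gives (4).

Taking $I=\emptyset$ in (4) gives $|T|\ge h$. Suppose that $u\in U$ has $a$ neighbours in $H$ that lie in $Z\setminus T$, and $b$ that lie outside $Z$. Then (2) reads $2|T|+2a+b\le5+h$. It follows that
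$$a\le2,\qquad a+b\le5,\qquad |T|-h\le5.$$
If $|I|\le16$, then $|I|+|P(I)|\le96\le s$. So (4) yields
$$|W(I)|\ge|I|-5\qquad\text{for all }I\subseteq U\text{ with }|I|\le16.\tag{5}$$

**The final count.** Write $W_u=W(\{u\})$, so that $|W_u|\le2$. By (5), no eight vertices $u\in U$ have the same set $W_u$. Hence $|W_u|=2$ for all but $7(|W|+1)=o(n)$ vertices $u\in U$.

Let $\Gamma$ be the simple graph on $W$ whose edges are the two-element sets $W_u$. It has $\Omega(n)$ edges. By (5), it does not contain $K_{2,8}$, which has 16 edges and 10 vertices.

We claim that $\deg_H(v)/\sqrt n\to\infty$ uniformly over $v\in W$. This is clear if $\deg_H(v)\ge|U|/(10M)$, so assume otherwise. More than $0.9|U|$ vertices $u\in U$ are not partners of $v$. Of these, only $o(n)$ equal $v$, are $H$-neighbours of $v$, or have $|W_u|\le1$. At most $M\deg_H(v)<0.1|U|$ share with $v$ an $H$-neighbour outside $Z$.

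Each of the remaining vertices $u$, of which there are at least $0.7|U|$, shares with $v$ an $H$-neighbour in $Z\setminus T$. That neighbour lies in $W_u$, since $a\le2=|W_u|$. So $S=N_H(v)\cap W$ meets at least $0.1|U|$ edges of $\Gamma$. Counting paths of length two as in [6], we have
$$\sum_{w\in W}|N_\Gamma(w)\cap S|\ge0.1|U|\qquad\text{and}\qquad\sum_{w\in W}\binom{|N_\Gamma(w)\cap S|}2\le7\binom{|S|}2.$$
Since $|U|=\Omega(n)$ and $|W|=o(n)$, convexity gives $|S|^2/n\to\infty$. This proves the claim.

As $\mathsf e(H)=O(n)$, the claim implies that $|W|=o(\sqrt n)$. Then $\Gamma$ has $o(n)$ edges, a contradiction. ∎

## 5. Concluding remarks

Our results give the order of $D(s,t)-t$ throughout the unbalanced range. For a suitable constant $C$ and all $2\le s\le t/(C\log t)$ with $t\ge C$,
$$D(s,t)-t=\Theta\left(s\log\left(2+\frac s{\log t}\right)\right).$$
Between the ranges of Theorems 1.1 and 1.2, the upper bound follows from monotonicity in $s$. The bound $D(s,t)\ge t+2s-3$, given by disjoint copies of $K_t$ together with $s-1$ universal vertices, covers the remaining cases of the lower bound.

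We have not determined the leading constant of $D(s,t)-t$ at the two transitions, where $s=\Theta(\log t)$ or $s=\Theta(t/\log t)$. At the second one, making $Y$ independent is no longer cheap, so the construction of Section 3 need not be optimal.

The bound $s\ge100$ in Theorem 1.3 has not been optimized. Some restriction is needed, since the formula fails for $s=2,3$ by [2, 5]. It would be interesting to find the limit of $D(s,t)-t$ for $4\le s<100$.
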